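\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\OCp}{\mathcal{O}_{\mathbb{C}_p}}
\newcommand{\Nm}{\mathbf{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\LK}{L_p^{\mathrm{Katz}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

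\title[The congruence at Eisenstein primes]{The Congruence with the Katz $p$-adic $L$-function at Eisenstein Primes: a Proof by Raising the Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of Kriz's theorem that the anticyclotomic $p$-adic $L$-function of a newform congruent to an Eisenstein series is congruent to the square of a Katz $p$-adic $L$-function, up to explicit factors. We compare the newform with Eisenstein series whose weights tend to infinity while converging $p$-adically to its own weight. All series in the proof then converge absolutely, and no calculation of Euler factors at $p$ is needed. What remains is a single lattice sum, which gives the constant and the Euler factors at the bad primes together.
\end{abstract}

\maketitle
\tableofcontents

\section{Notation and Conventions}\label{notation}

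Fix a prime $p$ (possibly $2$), embeddings of $\overline{\Q}$ into $\C$ and $\C_p$, and an isomorphism $\C\cong\C_p$ compatible with them. Congruences between $p$-adic numbers are read in $\OCp$. The letter $K$ denotes an imaginary quadratic field of discriminant $D_K$, with $\sqrt{D_K}$ in the upper half plane. We write $\Nm$ for the ideal norm of $K$ and $\fp$ for the prime of $K$ singled out by $K\subset\C_p$.

Dirichlet characters and Hecke characters, including products and inverses, are taken primitive and extended by zero. A Dirichlet character $\psi$ of conductor $c$ has Gauss sum $\fg(\psi)=\sum_{a \bmod c}\psi(a)e^{2\pi i a/c}$, and we put $\psi_{/K}=\psi\circ\Nm$. Hecke characters of $K$ are functions on ideals. Such a character $\chi$ has infinity type $(a,b)$ if $\chi((\alpha))=\alpha^a\overline{\alpha}^b$ for $\alpha\equiv1$ modulo its conductor, and $L(\chi,s)=\sum_{\fc}\chi(\fc)\Nm\fc^{-s}$.

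The integer $N$ will be a product of primes split in $K$, and we fix an ideal $\fN$ with $\OK/\fN=\Z/N$. For positive divisors $d,e,t,u$ of $N^3$, we let $\mathfrak{d},\mathfrak{e},\ft,\mathfrak{u}$ be the divisors of $\fN^3$ with these norms. For a prime $\ell\mid N$, we let $v$ be the prime factor of $\fN$ above $\ell$. Congruences modulo powers of $\fN$ are read in the ring of elements of $K$ which are integral at every $v\mid\fN$. If $\alpha$ lies in this ring and $\psi$ has conductor dividing $N$, then $\psi(\alpha)$ means $\psi(a)$ for any integer $a\equiv\alpha \bmod \fN$.

\section{Introduction}

The anticyclotomic $p$-adic $L$-function of Bertolini--Darmon--Prasanna \cite{BDP} computes the $p$-adic Abel--Jacobi images of the generalized Heegner cycles attached to a newform $f$. When $f$ is congruent to an Eisenstein series, Kriz \cite{Kriz} proved that this function is congruent to an explicit multiple of the square of a Katz $p$-adic $L$-function. He deduced non-triviality criteria for Heegner points and cycles, and the congruence has since become an input to anticyclotomic Iwasawa theory at Eisenstein primes \cite{CGLS,Yin}. The purpose of this paper is to give a simpler proof of it.

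\subsection{Main Result}

We work in the setting of \cite{Kriz}.

\begin{assumptions}\label{assumptions}
We suppose that
\begin{enumerate}
\item $f=\sum a_nq^n\in S_k(\Gamma_0(N),\varepsilon_f)$ is a normalized newform, with $k\ge2$ and $N>4$,
\item $p$ does not divide $N$,
\item $D_K$ is odd and less than $-4$,
\item all prime factors of $pN$ split in $K$.
\end{enumerate}
\end{assumptions}

The function $\mathcal{L}_p(f,\cdot)$ of Bertolini--Darmon--Prasanna and its domain $\hat{\Sigma}_{cc}(\fN)$ are recalled in Section \ref{BDPsection}, and Katz's function $\LK$ in Section \ref{Katzsection}.

\begin{theorem}[Main Theorem; {\cite[Theorem 3]{Kriz}}]\label{main}
Under Assumptions \ref{assumptions}, suppose that $f$ has partial Eisenstein descent of type $(\psi_1,\psi_2,N_+,N_-,N_0)$ mod $\fm$ (Definition \ref{descent}), and that the conductor $t$ of $\psi_2$ divides $N$. Then every $\chi\in\hat{\Sigma}_{cc}(\fN)$ satisfies
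$$
\mathcal{L}_p(f,\chi)\equiv\psi_1^{-1}(D_K)\left(\frac{t^k\chi^{-1}(\overline{\ft})}{\fg(\psi_2^{-1})}\cdot\Xi_k(\chi)\cdot\LK(\psi_{1/K}\chi^{-1})\right)^2 \mod \fm,
$$
where
$$
\Xi_k(\chi)=\prod_{\ell\mid N_+N_0}\bigl(1-\psi_2(\ell)\ell^{k-1}\chi^{-1}(\overline{v})\bigr)\prod_{\ell\mid N_-N_0}\bigl(1-\psi_1(\ell)\chi^{-1}(\overline{v})\bigr).
$$
\end{theorem}

\begin{remark}\label{dictionary}
The following dictionary identifies this with the statement in \cite{Kriz}.
\begin{enumerate}
\item On characters of infinity type $(-k-j,j)$, the function $L_p(\cdot,0)$ of \cite[Theorem 27]{Kriz} equals $(-1)^k4(2\pi i)^{k+2j}\LK$. Thus $\LK$ absorbs the denominator $4(2\pi i)^{k+2j}$ of the original formula, and the sign is lost on squaring. As in \cite[Section 4.3]{Kriz}, the tame modulus is the conductor of $\psi_{1/K}\chi^{-1}$; we compute it in \eqref{xi}.
\item The definition of $\mathcal{L}_p(f,\chi)$ involves a point $t_0$ of order $N$, and replacing $t_0$ by $ct_0$ multiplies it by $\varepsilon_f(c)^2$. We use the point implicit in \cite[Section 4.1]{Kriz}.
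\item The ideal $\fm$ belongs to a finite extension $M/\Q_p$ and is principal. So $\fm\OCp\cap M'=\fm\mathcal{O}_{M'}$ for every field $M\subset M'\subset\C_p$, and nothing is lost by working in $\OCp$.
\item The condition $t\mid N$ is the original hypothesis $\ft\mid\fN$. The condition on the constant term which distinguishes full from partial descent is not needed.
\end{enumerate}
\end{remark}

\begin{remark}
The proof in \cite[Section 4]{Kriz} compares $f$ with an Eisenstein series of the same weight $k$. It first evaluates the derivatives of that series at CM points. For $k=2$, the case of elliptic curves, the lattice sums are not absolutely convergent, and one has to pass through real analytic Eisenstein series and a limit in an auxiliary complex variable. It then introduces three kinds of stabilization operators and determines their effect on CM triples. These are applied at the primes dividing $N$, and again at $p$ in order to match $p$-depletion with the Euler factors in Katz's interpolation formula. The later treatments known to us follow this route \cite[Section 2]{KrizLi} or build on its outcome (\cite[Theorem 2.2.1]{CGLS}, \cite[Section 1.2]{Yin}).

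Our proof uses the fact that $\LK$ is continuous in \emph{two} variables. We compare the $p$-depletion of $\theta^jf$ with $\theta^{j-s}G$, where $G$ is an Eisenstein series of weight $k+2s$, with $s=(p-1)p^r$ and $j-s\ge r$. This has two effects.
\begin{enumerate}
\item The weight of $G$ exceeds $2$, so all sums converge absolutely. There is no analytic continuation and no separate case $k=2$.
\item Modulo $p^r$, the operator $\theta^{j-s}$ already removes the coefficients of index divisible by $p$, and both of Katz's Euler factors are $1$. So there is no stabilization at $p$, and every Eisenstein series that occurs has level prime to $p$.
\end{enumerate}
The stabilization operators at $N$ are not needed either. In the basis of Lemma \ref{basis}, the substitution $\tau\mapsto d\tau$ only changes $t$ to $dt$ in the lattice sum, so that one computation yields both $\chi^{-1}(\overline{\ft})$ and $\Xi_k(\chi)$.
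\end{remark}

\begin{remark}
The plan of transporting an Eisenstein congruence to CM points by the $q$-expansion principle is Kriz's. Unfolding an Eisenstein series at CM points into a Hecke $L$-series is classical (see \cite{Damerell,Katz78,HT}), and Proposition \ref{trace} is a version of \cite[Propositions 36 and 37]{Kriz} in the range of absolute convergence, which we prove from scratch. Removing an Euler factor at $p$ by letting the weight tend to infinity while it converges $p$-adically is Serre's device \cite[Section 1.6]{Serre}. Our contribution is to apply this device to the weight and the order of differentiation at once, which makes the delicate parts of the original argument unnecessary. No result proved in \cite{Kriz} is used.
\end{remark}

The paper is organized as follows. Section \ref{preliminaries} states everything that we quote: the $q$-expansion principle, the Shimura--Katz comparison of differential operators, the definitions of the two $p$-adic $L$-functions, and the Fourier expansion of holomorphic Eisenstein series. Section \ref{tracesection} contains the lattice sum, and Section \ref{proofsection} deduces the Main Theorem.

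\section{Preliminaries}\label{preliminaries}

\subsection{Algebraic and $p$-adic modular forms}

Our conventions are those of \cite[Section 1]{BDP}. Let $R>4$ be prime to $p$. A form $g$ of weight $\kappa$ on $\Gamma_1(R)$ is a function of triples $(E,P,\omega)$, consisting of an elliptic curve, a point of order $R$ and an invariant differential, and is homogeneous of degree $-\kappa$ in $\omega$. Over $\C$ we write $g(\tau)=g(\C/(\Z\tau+\Z),1/R,2\pi i\,dz)$. A form of level $N\mid R$ is viewed at level $R$ through $P\mapsto(R/N)P$, which preserves $q$-expansions.

The Maass--Shimura operator in weight $\kappa$ is $\frac{1}{2\pi i}\bigl(\frac{\partial}{\partial\tau}+\frac{\kappa}{\tau-\overline{\tau}}\bigr)$. It raises the weight by $2$, and $\partial^\nu$ denotes its $\nu$-fold iterate. For real $(a,b)\neq(0,0)$, starting in weight $\kappa$, we have
\begin{equation}\label{derivative}
\partial^\nu(a\tau+b)^{-\kappa}=\frac{\Gamma(\kappa+\nu)}{\Gamma(\kappa)\,(2\pi i(\tau-\overline{\tau}))^{\nu}}\cdot\frac{(a\overline{\tau}+b)^\nu}{(a\tau+b)^{\kappa+\nu}}.
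\end{equation}
This follows by induction, since the operator in weight $\kappa+2\nu$ multiplies the right side by
$$
\frac{\kappa+\nu}{2\pi i}\left(\frac{1}{\tau-\overline{\tau}}-\frac{a}{a\tau+b}\right)=\frac{\kappa+\nu}{2\pi i(\tau-\overline{\tau})}\cdot\frac{a\overline{\tau}+b}{a\tau+b}.
$$

On $p$-adic modular forms, the operator $\theta=q\,\frac{d}{dq}$ raises the weight by $2$, and $p$-depletion $(\sum c_nq^n)^\flat=\sum_{p\nmid n}c_nq^n$ preserves the weight.

\begin{theorem}[Katz, Shimura]\label{standard}
Let $x=(E,P,\omega)$ be a triple of level $R$ over $\C_p$ such that $E$ has good ordinary reduction.
\begin{enumerate}
\item Suppose that $\omega$ generates the invariant differentials of $E$ over $\OCp$. Let $F$ be a $p$-adic modular form of integer weight and level $R$ over a finite extension of $\Q_p$. If the $q$-expansion of $F$ has coefficients in a principal ideal $I$ of $\OCp$, then $F(x)\in I$.
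\item Suppose that $x$ is defined over $\overline{\Q}$ and $E$ has complex multiplication. If $g$ is a classical holomorphic form of level $R$ over $\overline{\Q}$, then $\theta^\nu g(x)=\partial^\nu g(x)\in\overline{\Q}$ for all $\nu\ge0$.
\end{enumerate}
\end{theorem}

Part (1) is the $q$-expansion principle (\cite[Section 2.7]{Katz73}, \cite[Section I.3]{Gouvea}). For part (2), see \cite[2.4.5, 2.6.7 and 5.1.27]{Katz78} and \cite[Proposition 1.12]{BDP}.

\subsection{The $p$-adic $L$-function of Bertolini--Darmon--Prasanna}\label{BDPsection}

For integers $\kappa$ and $\nu\ge0$, let $\Sigma(\kappa,\nu)$ be the set of Hecke characters $\chi$ of conductor dividing $\fN$ such that
\begin{equation}\label{chi}
\chi((\alpha))=\varepsilon_f(\alpha)\,\alpha^{\kappa+\nu}\,\overline{\alpha}^{-\nu}\qquad\text{for all $\alpha\in K^\times$ prime to $\fN$.}
\end{equation}
Under Assumptions \ref{assumptions}, the set of central critical characters called $\Sigma_{cc}^{(2)}(\fN)$ in \cite{BDP,Kriz} is $\bigcup_{j\ge0}\Sigma(k,j)$. The quotient of two of its members $\chi,\chi'$ is everywhere unramified, and $\hat{\Sigma}_{cc}(\fN)$ is its completion for the metric $\sup_{(\fa,p)=1}|(\chi/\chi')(\fa)-1|_p$. In particular, each element of $\hat{\Sigma}_{cc}(\fN)$ gives an $\OCp^\times$-valued character of the ideals prime to $p\fN$, and convergent sequences converge uniformly on these ideals.

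The curve $A_0=\C/\OK$ is defined over $\overline{\Q}$, and has good ordinary reduction because $p$ splits. Fix a nonzero invariant differential $\omega_0$ over $\overline{\Q}$, and let $\omega_{can}$ be the pullback of the standard differential under a fixed isomorphism over $\OCp$ from the formal group of $A_0$ to $\hat{\mathbb{G}}_m$. The periods are defined by
$$
\omega_0=\Omega_\infty\cdot2\pi i\,dz=\Omega_p\cdot\omega_{can}.
$$
As generator of $A_0[\fN]$ we take $t_0=\alpha_0/N$, where $\alpha_0\in\OK$ satisfies $\alpha_0\equiv1$ and $\overline{\alpha}_0\equiv0 \bmod \fN$.

Fix a set $\mathcal{A}$ of integral ideals prime to $pN$ representing the class group of $K$. For $\fa\in\mathcal{A}$, the isogeny $A_0\to\C/\fa^{-1}$ has degree prime to $pN$, and it carries $(A_0,t_0,\omega_{can})$ to a triple
$$
x_\fa=\Bigl(\C/\fa^{-1},\ t_0,\ \frac{\Omega_\infty}{\Omega_p}\,2\pi i\,dz\Bigr)
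$$
to which Theorem \ref{standard}(1) applies. For $\chi\in\Sigma(\kappa,\nu)$ and a $p$-adic modular form $F$ of weight $\kappa+2\nu$, define the twisted trace
$$
T_\chi(F)=\sum_{\fa\in\mathcal{A}}(\chi\Nm^\nu)^{-1}(\fa)\,F(x_\fa).
$$
Its coefficients $(\chi\Nm^\nu)^{-1}(\fa)$ are $p$-adic units.

\begin{theorem}[{\cite[Theorem 5.9 and Proposition 5.10]{BDP}}]\label{BDPtheorem}
There is a unique continuous function $\mathcal{L}_p(f,\cdot)$ on $\hat{\Sigma}_{cc}(\fN)$ such that $\mathcal{L}_p(f,\chi)=T_\chi\bigl((\theta^jf)^\flat\bigr)^2$ for all $j\ge0$ and $\chi\in\Sigma(k,j)$.
\end{theorem}

\subsection{The Katz $p$-adic $L$-function}\label{Katzsection}

Let $\fC$ be an integral ideal prime to $p$. Through the Artin map, a Hecke character $\xi$ of conductor $\fC$ and infinity type $(-\kappa-\nu,\nu)$ defines a continuous $\C_p^\times$-valued character of the Galois group $\Gal(K(\fC p^\infty)/K)$ of the ray class tower. For $\nu\ge0$ and $\kappa+\nu\ge1$, put
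$$
L^*(\xi)=\left(\frac{\Omega_p}{\Omega_\infty}\right)^{\kappa+2\nu}\frac{\Gamma(\kappa+\nu)}{(2\pi i)^{\kappa+\nu}\sqrt{D_K}^{\,\nu}}\,L(\xi,0).
$$

\begin{theorem}[\cite{Katz78,HT}; see {\cite[Theorem II.4.14]{deShalit}}]\label{Katztheorem}
The Katz $p$-adic $L$-function $\LK$ of tame modulus $\fC$ is a function on the continuous $\C_p^\times$-valued characters of $\Gal(K(\fC p^\infty)/K)$. It is continuous for uniform convergence, and for all $\xi$ as above it satisfies
$$
\LK(\xi)=\bigl(1-\xi(\overline{\fp})\bigr)\bigl(1-\xi^{-1}(\fp)p^{-1}\bigr)L^*(\xi).
$$
\end{theorem}

The proof of the Main Theorem uses this formula only for $\kappa\ge3$, where $L(\xi,0)=\sum_{\fc}\xi(\fc)$ converges absolutely.

\subsection{Eisenstein descent}\label{descentsection}

\begin{definition}[{\cite[Definition 31]{Kriz}}]\label{descent}
Let $M/\Q_p$ be a finite extension containing the $a_n$, and let $\fm$ be an ideal of $\mathcal{O}_M$. Let $\psi_1,\psi_2$ be Dirichlet characters with $\psi_1\psi_2=\varepsilon_f$. Let $N=N_+N_-N_0$ be a factorization into pairwise coprime factors, with $N_+N_-$ squarefree and $N_0$ squarefull. Then $f$ has \emph{partial Eisenstein descent of type $(\psi_1,\psi_2,N_+,N_-,N_0)$ mod $\fm$} if, modulo $\fm$, every prime $\ell$ satisfies
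$$
a_\ell\equiv\begin{cases}
\psi_1(\ell)+\psi_2(\ell)\ell^{k-1}&\text{if }\ell\nmid N,\\
\psi_1(\ell)&\text{if }\ell\mid N_+,\\
\psi_2(\ell)\ell^{k-1}&\text{if }\ell\mid N_-,\\
0&\text{if }\ell\mid N_0.
\end{cases}
$$
\end{definition}

From now on we assume the hypotheses of Theorem \ref{main}. For $\kappa\ge2$ and $n\ge1$, put
$$
b_\kappa(n)=\sum_{\substack{n=n_1n_2\\ (n_1,N_-N_0)=(n_2,N_+N_0)=1}}\psi_1(n_1)\psi_2(n_2)\,n_2^{\kappa-1}.
$$
The Hecke polynomial of $f$ at $\ell$ is $1-a_\ell X+\varepsilon_f(\ell)\ell^{k-1}X^2$ for $\ell\nmid N$, and $1-a_\ell X$ for $\ell\mid N$. By Definition \ref{descent}, the formal series $\sum a_nn^{-s}$ and $\sum b_k(n)n^{-s}$ therefore have congruent Euler factors, so that
\begin{equation}\label{coefficients}
a_n\equiv b_k(n)\mod\fm\qquad\text{for all }n\ge1.
\end{equation}

The conductor $u$ of $\psi_1=\varepsilon_f\psi_2^{-1}$ divides $N$. If $\chi\in\Sigma(\kappa,\nu)$ and $\xi=\psi_{1/K}\chi^{-1}$, then \eqref{chi} gives
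\begin{equation}\label{xi}
\xi((\alpha))=\psi_1(\overline{\alpha})\,\psi_2^{-1}(\alpha)\,\frac{\overline{\alpha}^{\nu}}{\alpha^{\kappa+\nu}}
\end{equation}
for $\alpha$ prime to $N$. Hence $\xi$ has conductor $\fC:=\ft\overline{\mathfrak{u}}$, whatever $\chi$ is. Since all characters are primitive, \eqref{xi} remains true for every $\alpha\neq0$ which is integral at the primes above $N$; both sides vanish unless $\alpha$ is prime to $\fC$. We always take $\LK$ with this tame modulus. For $\chi\in\hat{\Sigma}_{cc}(\fN)$, the character $\psi_{1/K}\chi^{-1}$ is a uniform limit of such $\xi$, and so lies in the domain of $\LK$.

\subsection{Eisenstein series}

Let $\kappa\ge3$ with $\kappa\equiv k\bmod2$, so that $(\psi_1\psi_2)(-1)=(-1)^\kappa$. By \cite[Section 4.5, Theorem 4.5.1]{DS}, the absolutely convergent series
\begin{equation}\label{eisenstein}
E_\kappa(\tau)=\frac{(-t)^\kappa\,\Gamma(\kappa)}{2(2\pi i)^\kappa\,\fg(\psi_2^{-1})}\sum_{(m,n)\in\Z^2\setminus\{0\}}\frac{\psi_1(m)\psi_2^{-1}(n)}{(mt\tau+n)^\kappa}
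\end{equation}
is a holomorphic form of weight $\kappa$ on $\Gamma_1(ut)$. Its constant term is algebraic, and its other Fourier coefficients are the coefficients of the Dirichlet series $L(\psi_1,s)L(\psi_2,s-\kappa+1)$. For $d\mid N$, the form $E_{\kappa,d}(\tau):=E_\kappa(d\tau)$ has level dividing $N^3$. As $N_0$ is squarefull, we may define numbers $c_\kappa(d)$ for $d\mid N$ by
$$
\sum_{d\mid N}c_\kappa(d)d^{-s}=\prod_{\ell\mid N_+N_0}\bigl(1-\psi_2(\ell)\ell^{\kappa-1-s}\bigr)\prod_{\ell\mid N_-N_0}\bigl(1-\psi_1(\ell)\ell^{-s}\bigr).
$$
Multiplying $L(\psi_1,s)L(\psi_2,s-\kappa+1)$ by this product gives $\sum b_\kappa(n)n^{-s}$. In other words,
\begin{equation}\label{G}
G_\kappa:=\sum_{d\mid N}c_\kappa(d)E_{\kappa,d}=\text{constant}+\sum_{n\ge1}b_\kappa(n)q^n.
\end{equation}

\section{Proof of the Main Theorem}

\subsection{Twisted traces in weight at least three}\label{tracesection}

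We begin by choosing bases of the CM lattices in which one coordinate is the residue modulo $\fN$ and the other is proportional to the residue modulo $\overline{\fN}$.

\begin{lemma}\label{basis}
For each $\fa\in\mathcal{A}$, the lattice $\fa^{-1}$ has a basis $(w_1,w_2)$ with $\Im(w_1/w_2)>0$ and
$$
\begin{pmatrix}\overline{w}_1&w_1\\ \overline{w}_2&w_2\end{pmatrix}\equiv\begin{pmatrix}-\sqrt{D_K}/\Nm\fa&0\\0&1\end{pmatrix}\mod\fN^3.
$$
\end{lemma}

\begin{proof}
For any basis with $\Im(w_1/w_2)>0$, the formula for the covolume of $\fa^{-1}$ reads
\begin{equation}\label{covolume}
w_1\overline{w}_2-\overline{w}_1w_2=\sqrt{D_K}/\Nm\fa.
\end{equation}
So the two matrices have the same determinant, which is a unit of $\OK/\fN^3=\Z/N^3$. A change of oriented basis multiplies the first matrix on the left by an arbitrary element of $SL_2(\Z)$, and $SL_2(\Z)$ maps onto $SL_2(\Z/N^3)$.
\end{proof}

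Fix such a basis for each $\fa$. Then $w_2-\alpha_0\in N\fa^{-1}$, so $w_2/N=t_0$ in $\C/\fa^{-1}$. We lift $x_\fa$ to level $N^3$ using the point $w_2/N^3$. This extends $T_\chi$ to forms of level $N^3$ without changing it on forms of level $N$. By Theorem \ref{standard}(2) and homogeneity, every classical form $g$ of weight $\kappa$ and level $N^3$ over $\overline{\Q}$ satisfies
\begin{equation}\label{value}
\theta^\nu g(x_\fa)=\left(\frac{\Omega_p}{\Omega_\infty w_2}\right)^{\kappa+2\nu}(\partial^\nu g)(w_1/w_2).
\end{equation}

\begin{proposition}\label{trace}
Let $\kappa\ge3$ with $\kappa\equiv k\bmod 2$, let $\chi\in\Sigma(\kappa,\nu)$, and put $\xi=\psi_{1/K}\chi^{-1}$. Then
$$
T_\chi(\theta^\nu G_\kappa)=C_\kappa(\chi)\,\Xi_\kappa(\chi)\,L^*(\xi),\qquad\text{where}\quad C_\kappa(\chi)=\frac{(-t)^\kappa\chi^{-1}(\overline{\ft})}{\psi_1(-\sqrt{D_K})\,\fg(\psi_2^{-1})}
$$
and $\Xi_\kappa(\chi)$ is the product in Theorem \ref{main} with $\kappa$ in place of $k$.
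\end{proposition}

\begin{proof}
We have $\sum_{d\mid N}c_\kappa(d)\chi^{-1}(\overline{\mathfrak{d}})=\Xi_\kappa(\chi)$, so by \eqref{G} it suffices to show that
\begin{equation}\label{single}
T_\chi(\theta^\nu E_{\kappa,d})=C_\kappa(\chi)\,\chi^{-1}(\overline{\mathfrak{d}})\,L^*(\xi)\qquad\text{for }d\mid N.
\end{equation}
Put $e=dt$, a divisor of $N^2$. Given $\fa\in\mathcal{A}$ and $(m,n)\neq(0,0)$, write $w=mew_1+nw_2$. At $\tau=w_1/w_2$ we have $me\tau+n=w/w_2$, and $\tau-\overline{\tau}=\sqrt{D_K}/(w_2\overline{w}_2\Nm\fa)$ by \eqref{covolume}. We differentiate the series for $E_{\kappa,d}$ given by \eqref{eisenstein} term by term, using \eqref{derivative}, and substitute into \eqref{value}. The powers of $w_2$, $\overline{w}_2$ and $\Nm\fa$ cancel in the trace, leaving
\begin{equation}\label{sum}
T_\chi(\theta^\nu E_{\kappa,d})=\frac{(-t)^\kappa}{\fg(\psi_2^{-1})}\left(\frac{\Omega_p}{\Omega_\infty}\right)^{\kappa+2\nu}\frac{\Gamma(\kappa+\nu)}{(2\pi i)^{\kappa+\nu}\sqrt{D_K}^{\,\nu}}\cdot S,
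\end{equation}
where
$$
S=\frac12\sum_{\fa\in\mathcal{A}}\ \sum_{(m,n)\neq(0,0)}\chi^{-1}(\fa)\,\psi_1(m)\psi_2^{-1}(n)\,\frac{\overline{w}^\nu}{w^{\kappa+\nu}}.
$$

By Lemma \ref{basis}, the lattice $\Z ew_1+\Z w_2$ is contained in $\overline{\mathfrak{e}}\fa^{-1}$. Both have index $e$ in $\fa^{-1}$, so they are equal. Since $\OK^\times=\{\pm1\}$, it follows that $\fc_w:=w\fa\overline{\mathfrak{e}}^{-1}$ runs exactly twice through the nonzero integral ideals as $\fa$ and $(m,n)$ vary. We claim that
\begin{equation}\label{summand}
\xi(\fc_w)=\psi_1(-\sqrt{D_K})\,\chi(\overline{\mathfrak{e}})\cdot\chi^{-1}(\fa)\,\psi_1(m)\psi_2^{-1}(n)\,\frac{\overline{w}^\nu}{w^{\kappa+\nu}}.
\end{equation}
Because $eN\mid N^3$, Lemma \ref{basis} gives
$$
w\equiv n\quad\text{and}\quad\Nm\fa\cdot\overline{w}/e\equiv-m\sqrt{D_K}\mod\fN.
$$
Let $w_0$ be the element with $m=n=1$. Then $w_0\equiv1$ and $\Nm\fc_{w_0}\equiv-\sqrt{D_K}$ modulo $\fN$. Thus $\fc_{w_0}$ is prime to $N$, so that $\xi(\fc_{w_0})=\psi_1(-\sqrt{D_K})\chi^{-1}(\fc_{w_0})$, and \eqref{chi} gives \eqref{summand} for $w_0$. For general $w$, the quotient $\alpha=w/w_0$ satisfies $\alpha\equiv n$ and $\overline{\alpha}\equiv m$ modulo $\fN$, and $\fc_w=\alpha\fc_{w_0}$. Multiplying the identity for $w_0$ by \eqref{xi} proves the claim.

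Summing \eqref{summand} gives $S=\psi_1^{-1}(-\sqrt{D_K})\,\chi^{-1}(\overline{\mathfrak{e}})\,L(\xi,0)$. As $\mathfrak{e}=\mathfrak{d}\ft$, this turns \eqref{sum} into \eqref{single}.
\end{proof}

\subsection{Raising the weight}\label{proofsection}

\begin{proof}[Proof of Theorem \ref{main}]
For $r\ge1$ put $s_r=(p-1)p^r$, so that $y^{s_r}\equiv1\bmod p^r$ for all $y\in\Z_p^\times$.

We first choose characters approximating $\chi$. Let $h$ be the class number of $K$, and define $\eta(\fa)=\alpha/\overline{\alpha}$, where $\fa^h=(\alpha)$. Multiplication by $\eta$ maps $\Sigma(k,j)$ to $\Sigma(k,j+h)$. On ideals prime to $p$ the values of $\eta$ lie in $\Z_p^\times$, so $\eta^{s_r}\to1$ uniformly. The characters with $j$ above any given bound are therefore dense in $\hat{\Sigma}_{cc}(\fN)$, and we can pick $\chi_r\in\Sigma(k,j_r)$ with $\chi_r\to\chi$ and $j_r\ge s_r+r$. Put
$$
\kappa_r=k+2s_r\ge3,\qquad\nu_r=j_r-s_r\ge r,\qquad\chi_r'=\chi_r\Nm^{s_r}\in\Sigma(\kappa_r,\nu_r).
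$$
Then $\chi_r'\to\chi$ uniformly on the ideals prime to $p\fN$. Moreover $\kappa_r+2\nu_r=k+2j_r$ and $\chi_r'\Nm^{\nu_r}=\chi_r\Nm^{j_r}$, so $T_{\chi_r'}$ and $T_{\chi_r}$ are the same functional.

Next we compare $(\theta^{j_r}f)^\flat$ with $\theta^{\nu_r}G_{\kappa_r}$. These $p$-adic modular forms have the same weight, integral $q$-expansions and no constant term. If $p\mid n$, their $n$th coefficients are $0$ and a multiple of $p^{\nu_r}$. If $p\nmid n$, then by \eqref{coefficients} and the choice of $s_r$ their $n$th coefficients satisfy
$$
n^{j_r}a_n\equiv n^{j_r}b_k(n)\equiv n^{\nu_r}b_{\kappa_r}(n)\mod(\fm,p^r).
$$
So the two $q$-expansions are congruent modulo $(\fm,p^r)$. By Theorem \ref{standard}(1), the two traces are integral and congruent modulo the same ideal. Squaring, and applying Theorem \ref{BDPtheorem} and Proposition \ref{trace}, we obtain
\begin{equation}\label{finite}
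\mathcal{L}_p(f,\chi_r)\equiv\bigl(C_{\kappa_r}(\chi_r')\,\Xi_{\kappa_r}(\chi_r')\,L^*(\xi_r)\bigr)^2\mod(\fm,p^r),\qquad\xi_r:=\psi_{1/K}(\chi_r')^{-1}.
\end{equation}

Finally, let $r\to\infty$. The left side of \eqref{finite} tends to $\mathcal{L}_p(f,\chi)$. Since $p\nmid N$, we have $C_{\kappa_r}(\chi_r')\to C_k(\chi)$ and $\Xi_{\kappa_r}(\chi_r')\to\Xi_k(\chi)$. Evaluating \eqref{xi} at generators of $\overline{\fp}^h$ and $\fp^h$ shows that
$$
\ord_p\xi_r(\overline{\fp})=\nu_r\qquad\text{and}\qquad\ord_p\xi_r^{-1}(\fp)=\kappa_r+\nu_r.
$$
Both Euler factors in Theorem \ref{Katztheorem} therefore tend to $1$. The Artin symbols of the ideals prime to $pN$ are dense in $\Gal(K(\fC p^\infty)/K)$, so $\xi_r\to\psi_{1/K}\chi^{-1}$ uniformly on this group, and
$$
\lim_{r\to\infty}L^*(\xi_r)=\lim_{r\to\infty}\LK(\xi_r)=\LK(\psi_{1/K}\chi^{-1}).
$$
As $\fm\OCp$ is closed, \eqref{finite} yields
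$$
\mathcal{L}_p(f,\chi)\equiv\bigl(C_k(\chi)\,\Xi_k(\chi)\,\LK(\psi_{1/K}\chi^{-1})\bigr)^2\mod\fm.
$$
This is the asserted congruence, because $\psi_1(-\sqrt{D_K})^2=\psi_1(D_K)$.
\end{proof}

\end{document}
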